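\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bd}{\partial}
\newcommand{\tb}{\partial_{\tau}}
\newcommand{\trb}{\partial_{\pitchfork}}
\newcommand{\hk}{H^{1}_{\kappa}}
\newcommand{\x}{\times}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Foliation Cones Without Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

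\begin{abstract}
Let $W$ be an open, connected, saturated set in a tautly foliated $3$-manifold. According to Cantwell and Conlon, the foliations of $W$ without holonomy are classified up to isotopy by the rays in finitely many open polyhedral cones in $H^{1}(W)$. We give a short proof, including the isotopy statement that they deferred. Convexity, polyhedrality, finiteness and isotopy all come from one lemma on the removal of center tangencies.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems classify the nonsingular closed $1$-forms on a compact $3$-manifold. By Thurston~\cite{th}, their classes fill out finitely many open polyhedral cones. By Laudenbach and Blank~\cite{lb}, the class determines the form up to isotopy. Cantwell and Conlon carried this picture to sutured manifolds~\cite{cc:cone,cc:almost} and then to open saturated sets~\cite{cc:open}. The proof in~\cite{cc:open} uses asymptotic cycles, Handel--Miller theory~\cite{ccf}, Nielsen--Thurston theory and Markov partitions. It takes the finiteness of the set of cones from~\cite{cc:cone} and leaves the isotopy statement to another paper.

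The shortest route to the cones that we know in the literature is that of Landry, Minsky and Taylor~\cite{lmt}. They embed a compact, oriented, atoroidal sutured manifold without sutures in a fibered hyperbolic manifold, and pull back Thurston's cones. The cones have also been described by sutured Floer homology~\cite{altman} and by veering branched surfaces~\cite{lt}. These works concern compact manifolds and do not address the isotopy of dense leaved foliations.

In this paper we prove the whole theorem of~\cite{cc:open} without any theory of monodromy and without a norm. We do not assume the theorem of Thurston or that of Laudenbach and Blank. In exchange, we obtain no canonical flow for each cone.

Several ideas are borrowed. For a single surface, the removal of centers is due to Roussarie~\cite{rou} and Thurston~\cite{th}. Adding to a form a bump form along a surface with positive tangencies is Thurston's device. Our passage from a gap in the lattice to polyhedrality imitates the passage from the rationality theorem to the cone theorem in birational geometry~\cite[Chapter~3]{km}, and is related to Thurston's lemma on integral norms. Surfaces in general position also underlie the isotopy theorems of~\cite{lb,qr,cc:LB}, and Proposition~\ref{rational} is a variant of~\cite{cc:iso}. What we believe to be new is the gap lemma (Lemma~\ref{gap}) and the short induction in Section~\ref{isotopy}, which rests on tightening a whole chain of surfaces at once.

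\section{Definitions, hypotheses, and results}

We keep the hypotheses of~\cite{cc:open}. Thus $M$ is a compact, connected $3$-manifold, possibly nonorientable, and $\FF$ is a taut, transversely oriented foliation of class $C^{0+}$. The boundary consists of a tangential part $\tb M$ and a transverse part $\trb M$, which meet in convex corners, and $\FF|\trb M$ has no Reeb components. Compact leaves have negative Euler characteristic, and no semiproper leaf is contractible. Cohomology has real coefficients.

\subsection{Nuclei and arms}
Let $W$ be an open, connected, saturated set. Its transverse completion $\wh W$ is regarded as a smooth manifold with corners. Write $R=\tb\wh W=R_{-}\sqcup R_{+}$, where the transverse orientation points inward on $R_{-}$ and outward on $R_{+}$. Fix a smooth $1$-dimensional foliation $\LL_{0}$, transverse to $\FF$ and tangent to $\trb\wh W$, which fibers the nonclosed components of $\trb\wh W$ by intervals. An \emph{octopus decomposition} divides $\wh W$ into a compact \emph{nucleus} and finitely many noncompact \emph{arms} $B\x I$, whose fibers are leaves of $\LL_{0}$. The nuclei exhaust $\wh W$~\cite[Section~5.2]{candel}.

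\begin{defn}
Let $\HH$ be a $C^{0+}$ foliation of $\wh W$, tangent to $R$ with the given transverse orientation there, and transverse to $\trb\wh W$. It is \emph{admissible} if the following hold.
\begin{enumerate}
\item Either $\HH$ fibers $W$ over $S^{1}$, or $\HH|W$ has dense leaves and no holonomy.
\item Some smooth $1$-dimensional foliation $\LL$ is \emph{strongly transverse} to $\HH$. That is, $\LL$ is transverse to $\HH$, tangent to $\trb\wh W$, and a trivial fibration by compact intervals in the arms of some octopus decomposition.
\end{enumerate}
It is \emph{trivial in the arms} if it is a product in the arms of some such decomposition.
\end{defn}

\subsection{The main results}
An admissible foliation has an invariant transverse measure in $W$, whose periods determine a ray $\langle\HH\rangle\subset H^{1}(W)=H^{1}(\wh W)$ (Lemma~\ref{ray}). Let $\hk(\wh W)\subset H^{1}(\wh W)$ be the subspace of classes with compactly supported representatives. Of the topologies on these spaces we need only that homology classes are continuous functionals. Isotopies of $\wh W$ are continuous and fix $R$ pointwise.

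\begin{theorem}\label{main}
There are finitely many closed convex cones $\C_{1},\dots,\C_{r}$ in $H^{1}(\wh W)$, each defined by finitely many integral linear inequalities, whose interiors are disjoint and have the following property. The map $\HH\mapsto\langle\HH\rangle$ is a bijection from the isotopy classes of admissible foliations onto the rays in these interiors.
\end{theorem}

\begin{theorem}\label{mainsmooth}
The same holds with $\hk(\wh W)$ in place of $H^{1}(\wh W)$, for the admissible foliations that are trivial in the arms.
\end{theorem}

\subsection{Results assumed}
Besides textbook facts, we use three classical theorems.
\begin{enumerate}
\item[(N)] A manifold with a taut foliation having no spherical or projective leaf is $P^{2}$-irreducible, and the leaves are $\pi_{1}$-injective. This is due to Novikov and Rosenberg; see~\cite[Chapter~9]{candel2}, and~\cite{sol,go} for low regularity. Hence $\wh W$ is $P^{2}$-irreducible and $R$ is $\pi_{1}$-injective.
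\item[(S)] For a compact connected surface other than $S^{2}$ and $P^{2}$, the inclusion of the diffeomorphisms into the homotopy equivalences, both rel boundary, is a weak homotopy equivalence~\cite{ep,gramain}.
\item[(W)] Let $N$ be a compact, connected, $P^{2}$-irreducible $3$-manifold with $\bd N\ne\emptyset$ or $H^{1}(N)\ne0$. A diffeomorphism of $N$ that is homotopic to the identity rel boundary is smoothly isotopic to it rel boundary~\cite{wald,hatcher,cerf}.
\end{enumerate}

Sections~\ref{forms}--\ref{isotopy} treat a compact sutured manifold. Section~\ref{opensets} reduces the main results to that case.

\section{Closed forms on a sutured manifold}\label{forms}

Let $K$ be a compact, connected, $P^{2}$-irreducible $3$-manifold with corners, with $\bd K=R_{-}\cup\gamma\cup R_{+}$. Here $R_{-}$ and $R_{+}$ are nonempty and $\gamma$ is a union of annuli, each joining $R_{-}$ to $R_{+}$. Put $V=K\sm(R_{-}\cup R_{+})$. Fix compatible coordinates $(x,s)$ on the ends $R_{-}\x(-\infty,-1]$ and $R_{+}\x[1,\infty)$ and on a collar $C\x\R$ of $\bd V$, where $C$ is a collar of $\bd R_{\pm}$. The words \emph{near the boundary} will mean outside a compact subset of the interior of $V$.

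\subsection{Regular forms}

\begin{defn}
A closed $1$-form $\omega$ on $V$ is \emph{vertical} if $\omega(\bd_{s})=0$ near the boundary. It is \emph{regular} if it vanishes nowhere and $\omega(\bd_{s})=1$ near the boundary.
\end{defn}

A \emph{path} of regular forms is a piecewise smooth family for which one neighborhood of the boundary serves throughout. Paths divide the regular forms into \emph{components}. Two regular forms are \emph{adjacent} if at no point is one a negative multiple of the other. Equivalently, both are positive on some vector field equal to $\bd_{s}$ near the boundary. The segment between adjacent forms is a path.

Given a regular $\omega$, choose $v$ with $\omega(v)=1$ and $v=\bd_{s}$ near the boundary. Its flow is complete and permutes the leaves of $\ker\omega$. So the universal cover is $\wt L\x\R$, where $L$ is a leaf, and the second coordinate is a primitive of $\omega$. The words ``up'' and ``down'' refer to this primitive. No leaf is a sphere or a projective plane.

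\begin{lemma}\label{normalize}
Let $\theta$ be a closed $1$-form and let $v=\bd_{s}$ near the boundary. Then $\theta$ is cohomologous to a vertical form, which is nonnegative on $v$ if $\theta$ is. If $\theta(v)>0$, then $\theta$ is also cohomologous to a regular form that is positive on $v$.
\end{lemma}

\begin{proof}
Let $\kappa(x)\in[0,1]$ be $0$ near $\bd R_{\pm}$ and $1$ outside a thin collar. Let $\nu(s)$ equal $s$ on a long interval about $0$ and be locally constant for large $|s|$, with $0\le\nu'\le1$. Put $\rho=\kappa\nu$ and $F(x,s)=(x,\rho(x,s))$. Extend $F$ by the identity and $s-\rho$ by zero. The required forms are $F^{*}\theta$ and $F^{*}\theta+d(s-\rho)$. Where $F$ is not the identity, their values on $v=\bd_{s}$ are $\rho_{s}\theta(\bd_{s})$ and $\rho_{s}\theta(\bd_{s})+1-\rho_{s}$.
\end{proof}

\subsection{Strict isotopy}
Two forms are \emph{strictly cohomologous} if they differ by $df$, with $f=0$ near the boundary. An isotopy is \emph{strict} if it is smooth and is the identity near the boundary. Strictly isotopic regular forms are strictly cohomologous and lie in the same component.

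\begin{lemma}\label{moser}
Let $\omega_{0},\omega_{1}$ be cohomologous regular forms.
\begin{enumerate}
\item $\omega_{1}$ is adjacent to a regular form strictly cohomologous to $\omega_{0}$.
\item If $\omega_{0},\omega_{1}$ are strictly cohomologous and are joined by a path within their cohomology class, they are strictly isotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega_{1}=\omega_{0}+df$. Near the boundary $f$ is independent of $s$, so it is bounded. Take a cutoff $\chi$ that vanishes near the boundary and equals $1$ on a large compact set. As the $s$-lines are infinite, we can arrange that $|f\,\bd_{s}\chi|<1$. Then $\omega_{0}+d(\chi f)$ equals $\omega_{1}$ on the compact set and is positive on $\bd_{s}$ elsewhere. This proves~(1).

For~(2), write the path as $\omega_{0}+df_{t}$, with $f_{0}=0$ and $f_{1}=0$ near the boundary. One cutoff serves for all $t$, and $\omega_{0}+d(\chi f_{t})$ is a path with the same endpoints. Apply Moser's argument~\cite{moser}: integrate a compactly supported field on which the form at time $t$ takes the value $-\chi\dot f_{t}$.
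\end{proof}

\begin{prop}\label{rational}
Strictly cohomologous regular forms with discrete period group are strictly isotopic.
\end{prop}

\begin{proof}
Let $\Gamma$ be the period group. Then $\omega_{i}=dp_{i}$ for fibrations $p_{i}:V\to\R/\Gamma$, and $p_{1}=p_{0}+f$ with $f=0$ near the boundary. Let $\Phi^{i}$ be a flow for $\omega_{i}$ as above. The map $g(y)=\Phi^{0}_{f(y)}(y)$ satisfies $p_{0}\circ g=p_{1}$, and it is homotopic to the identity with compact support in the interior. The same is true of $g'(y)=\Phi^{1}_{-f(y)}(y)$, with the indices exchanged. The flows push the homotopies from $gg'$ and $g'g$ to the identity into the fibers. Thus $g$ is a fiberwise homotopy equivalence, relative to a neighborhood of the boundary.

Apply (S) to large compact subsurfaces of the fibers. It deforms $g$, fiberwise and with compact support in the interior, to a diffeomorphism $\phi$. Then $\phi^{*}\omega_{0}=\omega_{1}$. By (W), applied to a large compact core of $V$, the map $\phi$ is strictly isotopic to the identity.
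\end{proof}

\section{Tight surfaces}\label{tightsec}

A \emph{surface} will be a cooriented, properly embedded surface $S\subset V$ that is tangent to $\bd_{s}$ near the boundary. Its \emph{tangencies} with a regular form $\omega$ are the zeros of $\omega|S$. None lies near the boundary, so the sum of their indices depends only on $S$. A tangency is \emph{positive} or \emph{negative} according to the sign of $\omega$ on the coorientation. Let $n_{\omega}(S)$ be minus the sum of the indices of the negative tangencies. Generically,
\[
n_{\omega}(S)=\#\{\text{negative saddles}\}-\#\{\text{negative centers}\}.
\]
A negative tangency cannot turn positive, since $\omega\ne0$. So $n_{\omega}(S)$ is unchanged by strict isotopies of $S$ and along paths of regular forms.

\begin{defn}
A surface is \emph{tight} if all its tangencies are nondegenerate saddles, and \emph{positive} if it has no negative tangency. It is \emph{essential} if each component is $\pi_{1}$-injective and either is nonseparating or reaches both $R_{-}$ and $R_{+}$.
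\end{defn}

A tight surface has $n_{\omega}\ge0$, with equality exactly when it is positive.

\begin{lemma}\label{tighten}
Let $\omega$ be regular and let $S_{0},\dots,S_{k}$ be essential surfaces, consecutive ones being disjoint. Then each $S_{i}$ is strictly isotopic to a tight surface $S'_{i}$, in such a way that consecutive ones remain disjoint and $S_{i}'=S_{i}$ whenever $S_{i}$ was tight.
\end{lemma}

\begin{proof}
Perturb the surfaces that are not tight so that their tangencies are nondegenerate and lie on distinct leaves. We first remove the local maxima.

A \emph{plateau} of $S_{i}$ is a compact connected subsurface $P$ that lies in a leaf, and from whose boundary $S_{i}$ descends transversely to the leaves. Just below $\bd P$, the surface is swept out by closed curves in leaves. Call these annuli the \emph{walls} of $P$. Flatten each local maximum to a small plateau.

Now lower all plateaus together at unit speed. The boundary of each slides down its walls, erasing them as it goes. Identifying the leaves by the flow, we see an isotopy of $\bd P$ in a fixed leaf, and we let $P$ follow it. The plateaus stay on distinct leaves, since the flow permutes leaves. No plateau of $S_{i}$ runs into $S_{i}$ or $S_{i\pm1}$: a first contact would be at a local maximum of a stationary part, and there is none. So the motion is an isotopy that preserves disjointness, until a wall of some $P$ reaches a tangency $q$. There are three cases.

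(1) \emph{The point $q$ is a minimum.} A circle of $\bd P$ shrinks to a point. Since $S_{i}$ has no spherical component, a hole in $P$ closes up.

(2) \emph{The point $q$ is a saddle, and both level arcs just above it belong to $\bd P$.} If the strip between the arcs lies outside $P$, then $P$ gains a band by an isotopy. If the strip lies in $P$, a small disk spans the tunnel between $P$ and $q$. Compress along it, so that $P$ loses a band. As $S_{i}$ is $\pi_{1}$-injective, this splits off a sphere, containing one of the two pieces of $P$. Discard the sphere. By irreducibility, what is left is strictly isotopic to $S_{i}$.

(3) \emph{The point $q$ is a saddle, and only one of those arcs belongs to $\bd P$.} The other arc lies on a part of $S_{i}$ that rises above $P$, so the strip lies outside $P$. Just before reaching $q$, round $P$ off to a nearly flat graph having one maximum and some saddles. Cancel the maximum against $q$ by a small move along the flow, and put the new saddles on new leaves. The plateau disappears.

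Each case lowers the pair (number of plateaus, number of other tangencies) in the lexicographic order. So all plateaus disappear, unless the process \emph{stalls}, with some $P$ descending forever. A wall is a cylinder of closed leaves of $\omega|S_{i}$. It cannot reach $\bd S_{i}$, which is transverse to the leaves, so it either ends at a tangency or runs out to $R_{-}$. A stalled component $S^{*}$ thus consists of $P$ and cylinders going down to $R_{-}$. It misses $R_{+}$, and each of its lifts to $\wt L\x\R$ is bounded above.

Take any loop, based far out toward $R_{+}$, and lift it to a path. The flow carries this path above any given lift of $S^{*}$, and its endpoints never cross that lift. So every loop has intersection number zero with $S^{*}$. Thus $S^{*}$ separates, contrary to hypothesis.

Finally, remove the local minima in the same way, going upward. This creates no maxima. A tight surface never has a plateau, and so never moves.
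\end{proof}

\begin{rem}\label{general}
The proof uses the structure along $\bd V$ only to know that $\omega$ is nonsingular on $\bd V$ and on $\bd S_{i}$. So it applies under these weaker conditions, even if $\bd V$ has closed components.
\end{rem}

\begin{rem}\label{minusone}
Every connected $\pi_{1}$-injective surface has $n_{\omega}\ge-1$. A sphere bounds a ball, so it has $n_{\omega}=-1$. Any other such surface is either made tight by the process or stalls. A stalled surface can be rounded so that all its tangencies have one sign, and then $n_{\omega}$ is $0$ or $-\chi(P)$.
\end{rem}

\begin{lemma}\label{exists}
Every integral class $b\in H^{1}(V)$ is dual to an essential surface $S$. If $b$ is the class of a regular form $\eta$, we can arrange that $n_{\eta}(S)=0$.
\end{lemma}

\begin{proof}
Represent $b$ by a vertical form $dp$, with $p:V\to\R/\Z$, and take a regular level of $p$. Compress it until it is $\pi_{1}$-injective, and discard the separating components. This gives $S$.

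If $b=[\eta]$, choose $v$ with $\eta(v)>0$. By Lemma~\ref{normalize} we may take $dp(v)\ge0$. The level is then positive, so each of its components has $n_{\eta}=0$. A compression lowers $n_{\eta}$ by one: after an isotopy the disk is small and lies in a leaf, and the surgery creates two centers of opposite signs. So a component that undergoes $k$ compressions yields at most $k+1$ pieces, whose values of $n_{\eta}$ sum to $-k$. Each value is at least $-1$ by Remark~\ref{minusone}, so none is positive. The pieces that we keep have $n_{\eta}\ge0$ by Lemma~\ref{tighten}.
\end{proof}

\section{The cones}\label{cones}

Fix a component $\NN$ of the regular forms, and let $U\subset H^{1}(V)$ be the set of classes of its elements.

Let $u$ be the normal coordinate in a tubular neighborhood of a surface $S$, chosen independent of $s$ near the boundary. A \emph{bump form} for $S$ is $\beta=\psi(u)\,du$, where $\psi\ge0$ has compact support and integral $1$. It is vertical and dual to $S$. Call it \emph{thin} for $\omega$ if, on its support, $\omega$ is nowhere a negative multiple of $du$. A positive surface has thin bump forms. If $\beta$ is thin, then $\omega+t\beta$ is regular for all $t\ge0$.

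\begin{lemma}\label{convex}
$U$ is an open convex cone.
\end{lemma}

\begin{proof}
It is open because we can add small vertical forms. It is a cone by Lemma~\ref{normalize}, applied to $t\omega$.

Let $b\in U$ be integral. Lemma~\ref{exists} gives an essential $S$ dual to $b$, with $n_{\omega}(S)=0$ for all $\omega\in\NN$. For any such $\omega$, tightening makes $S$ positive. Adding multiples of a thin bump form shows that $[\omega]+tb\in U$ for all $t\ge0$. Now let $a,a'\in U$. Choose a rational $b\in U$ so near $a'$ that $a+a'-b\in U$. Then $a+a'=(a+a'-b)+b\in U$.
\end{proof}

Choose a basis $e_{1},\dots,e_{d}$ of the integer lattice, and essential surfaces dual to its elements. When one of these is tight, its number of tangencies is minus the total index. So there is an integer $m\ge1$ that bounds these numbers for \emph{all} regular forms, in every component.

\begin{lemma}[Gap lemma]\label{gap}
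Let $b$ be integral, $\sigma=\pm e_{j}$ and $0<\epsilon<1/m$. If $b-\epsilon\sigma\in U$, then $b\in\overline U$.
\end{lemma}

\begin{proof}
Take $\omega\in\NN$ in the class $b-\epsilon\sigma$, and a tight surface dual to $\sigma$ with at most $m$ tangencies. Fix $\delta>0$ with $m(\epsilon+\delta)<1$. Surround each negative tangency by a small ball, on which a primitive of $\omega$ varies by less than $\delta$. Take a bump form $\beta$ with support so narrow that, outside these balls, $\beta$ is nowhere a negative multiple of $\omega$.

The form $\omega+\epsilon\beta$ has class $b$, so it equals $dp$ for some $p:V\to\R/\Z$. On each ball $p$ varies by less than $\epsilon+\delta$. Hence some open arc $J\subset\R/\Z$ misses the images of all the balls. Let $\zeta=\psi(p)\,dp$, where $\psi\ge0$ is supported in $J$ and has integral $1$. Then $[\zeta]=b$, the form $\zeta$ is nowhere a negative multiple of $\omega$, and $\zeta(\bd_{s})\ge0$ near the boundary.

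So for each $t\ge0$, the forms $\omega$ and $\omega+t\zeta$ are positive on a common field equal to $\bd_{s}$ near the boundary. By Lemma~\ref{normalize}, $[\omega]+tb\in U$. Divide by $t$ and let $t\to\infty$.
\end{proof}

\begin{theorem}\label{compactcones}
The cone $U$ is defined by inequalities $\ell>0$, where each $\ell$ is an integral linear functional with $|\ell(e_{j})|\le m$ for all $j$. Distinct components of the regular forms have disjoint cones. In particular, there are finitely many cones.
\end{theorem}

\begin{proof}
A closed convex set with interior is the intersection of its supporting half-spaces at the points where the supporting hyperplane is unique~\cite[Theorem~18.8]{rock}. Let $y\in\bd U$ be such a point, with hyperplane $\ell=0$ and $\ell>0$ on $U$. The translates $U-ky$ increase with $k$, and by uniqueness their union is the half-space $\ell>0$. Put $\mu=\max_{j}|\ell(e_{j})|$, and choose $\sigma=\pm e_{j}$ with $\ell(\sigma)=-\mu$.

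Suppose that an integral class $c$ has $-\mu/m<\ell(c)<0$. Choose $0<\epsilon<1/m$ with $\ell(c-\epsilon\sigma)>0$. A fixed ball about $c-\epsilon\sigma$ then lies in $U-ky$ for all large $k$. By Dirichlet's theorem, there are arbitrarily large $k$ and integral classes $q$ with $q-ky$ arbitrarily small. For such a choice, $b=q+c$ satisfies $b-\epsilon\sigma\in U$ and $\ell(b)<0$. This contradicts Lemma~\ref{gap}.

So the values of $\ell$ on the lattice form a discrete group, with generator at least $\mu/m$. Dividing $\ell$ by this generator proves the first assertion.

If the cones of two components meet, they share a rational class. By Lemma~\ref{moser}(1) and Proposition~\ref{rational}, the components coincide.
\end{proof}

\section{The isotopy theorem}\label{isotopy}

\begin{lemma}\label{chain}
Let $S,S'$ be strictly isotopic essential surfaces, both tight and positive for $\omega$. Let $\beta,\beta'$ be thin bump forms for them, and let $t>0$. Then $\omega+t\beta$ and $\omega+t\beta'$ are joined by a path within their cohomology class.
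\end{lemma}

\begin{proof}
Subdivide the isotopy finely, and insert a parallel copy between successive stages. This gives a chain $S=S_{0},S_{1},\dots,S_{k}=S'$ in which consecutive surfaces are disjoint and all have $n_{\omega}=0$. By Lemma~\ref{tighten} we can make them all tight, hence positive, without moving $S_{0}$ or $S_{k}$.

Choose thin bump forms $\beta_{i}$ for the $S_{i}$, consecutive ones having disjoint supports. For $\beta_{0}$ and $\beta_{k}$, use the normal coordinates of $\beta$ and $\beta'$. Any two consecutive forms in the list
\[
\omega+t\beta,\quad\omega+t\beta_{0},\quad\dots,\quad\omega+t\beta_{k},\quad\omega+t\beta'
\]
are then cohomologous, and the segment between them consists of regular forms.
\end{proof}

\begin{theorem}\label{compactiso}
Strictly cohomologous regular forms are strictly isotopic.
\end{theorem}

\begin{proof}
Let $\omega_{0},\omega_{1}$ be the forms and $a$ their class. By Theorem~\ref{compactcones} they lie in one component $\NN$, with cone $U$. Choose integral classes $b_{1},\dots,b_{d}\in U$ forming a basis of $H^{1}(V)$, and write $a=\sum a_{j}b_{j}$. We use induction on the number of irrational $a_{j}$. If there is none, Proposition~\ref{rational} applies. So suppose that $a_{1}$ is irrational.

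Take an essential $S$ dual to $b_{1}$, with $n_{\omega}(S)=0$ for $\omega\in\NN$. For $i=0,1$, a strict isotopy carries $S$ to a surface $S_{i}$ that is tight and positive for $\omega_{i}$. It carries one sufficiently narrow bump form for $S$ to a form $\beta_{i}$ that is thin for $\omega_{i}$. Thus $\beta_{0}$ and $\beta_{1}$ are strictly cohomologous.

Choose a small $t>0$ with $a_{1}-t$ rational, and put $\omega'_{i}=\omega_{i}-t\beta_{i}$. For small $t$ this form lies in $\NN$, and $\beta_{i}$ is thin for it. Also, $S_{i}$ is tight and positive for $\omega'_{i}$, because $\beta_{i}|S_{i}=0$. By induction, $\phi^{*}\omega'_{1}=\omega'_{0}$ for some $\phi$ strictly isotopic to the identity. Hence
\[
\omega_{0}=\omega'_{0}+t\beta_{0},\qquad\phi^{*}\omega_{1}=\omega'_{0}+t\,\phi^{*}\beta_{1}.
\]
Apply Lemma~\ref{chain} to $\omega_{0}'$ and the surfaces $S_{0}$ and $\phi^{-1}(S_{1})$. It joins the two displayed forms by a path within their class. By Lemma~\ref{moser}(2), they are strictly isotopic.
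\end{proof}

\section{Open saturated sets}\label{opensets}

\subsection{The ray of an admissible foliation}
The next lemma is standard. Its proof follows Imanishi~\cite{imanishi}.

\begin{lemma}\label{ray}
Let $\HH$ be admissible and $\LL$ strongly transverse to it. There is a continuous $h:\wt W\to\R$, whose levels are the lifted leaves of $\HH$, such that
\begin{enumerate}
\item $h$ maps each lifted leaf of $\LL$ increasingly and homeomorphically onto $\R$\textup{;}
\item $h\circ g=h+a(g)$ for all $g\in\pi_{1}(W)$, where $a\in H^{1}(W)$ is nonzero.
\end{enumerate}
The ray $\langle\HH\rangle$ through $a$ depends only on the isotopy class of $\HH$.
\end{lemma}

\begin{proof}
A \emph{fence} is a map of a square whose horizontal segments lie in leaves of $\HH$ and whose vertical segments run along $\LL$. We claim that in $W$ every leafwise path and every arc $\tau$ of $\LL$ with the same initial point span a fence. If not, shorten both to get a fence that is defined except at the opposite corner, and does not extend there. Its far side $\tau'$ is a holonomy image of $\tau$ minus its endpoint $z$.

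If $\tau'$ had an endpoint in $\wh W$, a product neighborhood of its closure would extend the fence. So $\tau'$ is a half-leaf that stays in a nucleus, and it crosses some flow box of $W$ infinitely often. If $\HH$ fibers $W$, this is impossible, since $\tau$ and $\tau'$ have equal length in $S^{1}$. If the leaves are dense, holonomy carries a small interval $J$ of $\LL$ about $z$ into the box, then into a late segment of $\tau'$, and then along the fence into the interior of $J$. The composite has a fixed point. Since there is no holonomy, its fixed set is open and closed in $J$, a contradiction.

It follows that the two lifted foliations make $\wt W$ a product $\wt L\x\R$. A deck transformation that fixes one point of the leaf space $\R$ fixes all, again because there is no holonomy. The action on $\R$ is minimal or has a circle as quotient. By H\"older's theorem it is conjugate to an action by translations, whose lengths are determined up to a positive factor.
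\end{proof}

Suppose that $h'$ also satisfies (1) and (2), with the same $a$. Then so does $h_{t}=(1-t)h+th'$. The equation $h_{t}\circ\phi_{t}=h$ defines an isotopy $\phi_{t}$ along $\LL$, which descends to $W$ and extends by the identity on $R$. We call this \emph{sliding}. It works equally well locally, when $h$ is changed only on lines and half-lines of a transverse foliation, on which both functions are increasing and proper.

Let $\Phi$ be a smooth flow on $W$ along $\LL$. As in~\cite{sch}, the average $\int_{0}^{1}h\circ\Phi_{t}\,dt$ has the continuous positive derivative $h\circ\Phi_{1}-h$ along $\Phi$. It can therefore be approximated by a smooth equivariant function with positive derivative along $\Phi$. After sliding, we may assume that $\HH|W=\ker\omega$, where $\omega$ is a smooth closed form of class $a$, positive along $\LL$.

\subsection{Normal forms}
Until Subsection~\ref{noborder}, assume that $R\ne\emptyset$. Then $R_{-}$ and $R_{+}$ are both nonempty. This is clear if $\wh W$ has an arm or a corner. Otherwise it follows from $\chi(R_{-})=\chi(R_{+})$, because compact leaves have negative Euler characteristic.

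Choose an exhaustion by nuclei $K_{0}\subset K_{1}\subset\cdots$, stopping at $K_{0}=\wh W$ if $\wh W$ is compact. The frontier $A_{n}$ of $K_{n}$ consists of annuli and rectangles. No leaf of $R$ is contractible, so we can choose the nuclei to make the annuli $\pi_{1}$-injective. The \emph{pieces} into which the $A_{n}$ cut $\wh W$ are then $P^{2}$-irreducible. Let $Z$ be the union of the $A_{n}$ and the nonclosed components of $\trb\wh W$. The \emph{edges} $A_{n}\cap\trb\wh W$ cut $Z$ into compact annuli and rectangles, its \emph{faces}.

Let $v_{0}$ be a complete field on $W$ that spans $\LL_{0}$ and equals $\pm z\,\bd_{z}$ near $R$, where $z$ is a collar coordinate. It provides the field $\bd_{s}$ on each piece.

\begin{defn}
A closed, nowhere vanishing form $\omega$ on $W$ is \emph{normal} if it is nonsingular on $\trb\wh W$ and $\omega(v_{0})=1$ near $R\cup Z$.
\end{defn}

We need the following fact about faces.
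\begin{enumerate}
\item[(F)] Let $J$ be a circle or a compact interval. Let $\omega$ be a nonsingular closed form on $J\x\R$, with $\omega(\bd_{s})=1$ for large $|s|$ and $\omega(\bd_{s})>0$ on the boundary. Then a strict isotopy makes $\omega(\bd_{s})>0$ everywhere.
\end{enumerate}
Indeed, interpolating slowly between the two ends gives a strictly cohomologous form that is positive on $\bd_{s}$. The periods are discrete, so the proof of Proposition~\ref{rational} applies one dimension lower, with (S) in place of~(W).

\begin{lemma}\label{normal}
After passing to a subsequence of the $K_{n}$ that includes $K_{0}$, any two given admissible foliations are isotopic to kernels of normal forms. These forms may be taken in any prescribed classes on the respective rays.
\end{lemma}

\begin{proof}
Consider one of them, $\HH$. By uniqueness of collars, we may assume that $\LL=\LL_{0}$ near $R$. Write $\HH|W=\ker\omega$ as above, with $\omega$ in the prescribed class. The construction of Lemma~\ref{normalize} in a collar of $R$, followed by sliding, gives $\omega(v_{0})=1$ near $R$.

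Choose nuclei $K'_{n}$ with $\pi_{1}$-injective frontiers saturated by $\LL$. Pass to a subsequence so that $K_{0}\subset K'_{0}\subset K_{1}\subset K'_{1}\subset\cdots$, with disjoint frontiers. One subsequence can be chosen to serve both foliations. Let $Y_{n}$ be the closure of $K'_{n}\sm K'_{n-1}$, with $K'_{-1}=\emptyset$. It contains $A_{n}$, and $\omega$ is nonsingular on its transverse boundary.

We now change $\omega$ by isotopies with compact support in $Y_{n}\sm R$, away from the frontier of $Y_{n}$. First make the edges of $A_{n}$ transverse to the leaves. For this, apply (F) to the annuli and rectangles of $Y_{n}\cap\trb\wh W$, using product structures in which the edges are fibers. Next make $A_{n}$ tight, by Lemma~\ref{tighten} and Remark~\ref{general}. Its total index is zero, so it then has no tangencies. These isotopies form a locally finite family, and we perform them all.

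Now (F) applies to every face of $Z$ and gives $\omega(v_{0})>0$ on $Z$. The construction of Lemma~\ref{normalize} near $Z$, followed by sliding, makes $\omega$ normal.
\end{proof}

Let $T$ be a closed component of $\trb\wh W$. It is a torus or a Klein bottle. \emph{We count each such $T$ as part of $R_{+}$ for the piece $K_{0}$.} A normal form $\omega$ is then regular on every piece, for suitable coordinates near $T$. To see this, choose a collar of $T$ whose fibers lie in leaves, so that there $\omega$ is the pullback of $\alpha=\omega|T$. Stretch the collar, with $T$ removed, to $T\x[1,\infty)$. Then shear it by the flow of a field $\xi$ on $T$ with $\alpha(\xi)=1$. In the new coordinates, $\omega=\alpha+ds$. Different coordinates are related by a diffeomorphism homotopic to the identity, so they give the same cones in $H^{1}(K_{0})$.

\subsection{The proof of Theorems~\ref{main} and~\ref{mainsmooth}}
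Let $U_{1},U_{2},\dots$ be the finitely many cones that Theorem~\ref{compactcones} gives for $K_{0}$. Let $E$ be $H^{1}(\wh W)$ or $\hk(\wh W)$. Consider the nonempty sets among
\[
\{a\in E: a|K_{0}\in U_{i}\}.
\]
They are disjoint, and each is defined by finitely many strict inequalities given by integral homology classes. Their closures are the cones $\C_{i}$, and they are the interiors of those closures.

In the arms, an admissible foliation is a foliated interval bundle whose total holonomy consists of the translations by the periods of $a$. So it is trivial in the arms exactly when $a\in\hk(\wh W)$. We can therefore prove both theorems at once. By Lemma~\ref{normal}, the ray of an admissible foliation lies in the interior of one of the cones. It remains to show that each such ray occurs, and occurs only once.

\subsubsection*{Existence}
Let $a\ne0$ and $a|K_{0}\in U_{i}$. Take a regular form $\omega$ on $K_{0}$ in this class. At an end $T$ it equals $\alpha+ds$, and $[\alpha]\ne0$. Otherwise $\omega$ would have a closed leaf diffeomorphic to $T$, the piece would be $T\x I$, and $R_{-}$ would be a compact leaf of Euler characteristic zero. So some $\alpha+dg$ is nonsingular on $T$. Add $d(\lambda(s)g)$ to $\omega$, with $\lambda$ rising slowly from $0$ to $1$, and cut off the end beyond that. This restores $T$ as a transverse boundary component.

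Represent $a$ by a form $\theta$ that vanishes on $v_{0}$ in a neighborhood of the arms. On $K_{0}$ we have $\omega=\theta+df$, and near $A_{0}$ the function $f$ is $s$ plus a function of $x$. Extend $f$ over the arms in the same form. Now $\omega$ is a closed nonsingular form on $W$ of class $a$, with $\omega(v_{0})=1$ in the arms and near $R$. Its kernel extends to a smooth foliation of $\wh W$ tangent to $R$.

Choose $v$ tangent to $\trb\wh W$, with $\omega(v)=1$ and with $v=v_{0}$ in the arms and near $R$. It spans a strongly transverse foliation, and its flow is complete. So $\ker\omega$ fibers $W$ if the periods are discrete, and otherwise has dense leaves without holonomy. It is admissible.

\subsubsection*{Uniqueness}
By Lemma~\ref{normal}, two admissible foliations with the same ray are isotopic to the kernels of normal forms $\omega_{0}$ and $\omega_{1}=\omega_{0}+df$. Cohomologous nonsingular closed forms on a torus or Klein bottle are isotopic. So an isotopy supported near each $T$ makes $f$ constant near $T$, and flowing along $\xi$ makes the constant zero.

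Near $R\cup Z$, both forms take the value $1$ on $v_{0}$, so $v_{0}f=0$ there. Take a cutoff $\chi$ supported in this region, equal to $1$ near $R\cup Z$, with $|f\,v_{0}\chi|<1$. Sliding replaces $\omega_{1}$ by $\omega_{1}-d(\chi f)$. The two forms are now strictly cohomologous regular forms on every piece. Theorem~\ref{compactiso} gives a strict isotopy in each piece. Together these form an isotopy of $\wh W$, fixed on $R$, that carries one foliation to the other.

\subsection{Sets without border}\label{noborder}
If $R=\emptyset$, then $W=M$. This is the setting of~\cite{th,lb}, but our proof covers it with small changes. Count $\bd M$ as $R_{+}$. No regular form is exact, since a primitive would have a minimum. In particular, $[\alpha]\ne0$ at each end, as above. If $d\le1$, Proposition~\ref{rational} gives the result, so let $d\ge2$.

The only further use of $R_{\pm}\ne\emptyset$ was to exclude a stalled, nonseparating component $S^{*}$ in Lemma~\ref{tighten}. Suppose that one occurs, and move its plateau $P$ until $\bd P$, if nonempty, lies far out in the ends. Since $S^{*}$ is nonseparating, it is neither a plane with inessential boundary nor an annulus contained in an end. So each circle of $\bd P$ cuts off from its leaf a properly embedded half-cylinder, on the side away from $P$. That leaf is therefore a fiber, and it is homologous to $S^{*}$. Thus $[\omega]$ is a multiple of the class of $S^{*}$.

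So Lemma~\ref{tighten} holds for given surfaces as long as $[\omega]$ avoids finitely many rational lines. This can be arranged each time it is used.
\begin{itemize}
\item In Lemma~\ref{exists}, perturb the form, which does not change $n_{\eta}$.
\item In Lemma~\ref{gap}, vary $\epsilon$. The case $b\in\Z\sigma$ is trivial.
\item In Theorem~\ref{compactiso}, we may assume that $a$ lies on no rational line. Vary $t$.
\item In Lemma~\ref{convex}, if $a+a'\ne0$, choose $b$ not parallel to $a+a'$. Write $a+a'=(a+a'-tb)+tb$, and vary $t$ near $1$.
\end{itemize}
The last item shows that $U\cup\{0\}$ is convex. So either $U$ is convex, or $U=H^{1}(M)\sm\{0\}$ and the only cone is the whole space. This completes the proof of Theorems~\ref{main} and~\ref{mainsmooth}.

\begin{thebibliography}{99}

\bibitem{altman} I.~Altman, \emph{The sutured Floer polytope and taut depth one foliations}, arXiv:1205.0442.

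\bibitem{candel} A.~Candel and L.~Conlon, \emph{Foliations I}, Amer. Math. Soc., 2000.

\bibitem{candel2} A.~Candel and L.~Conlon, \emph{Foliations II}, Amer. Math. Soc., 2003.

\bibitem{cc:iso} J.~Cantwell and L.~Conlon, \emph{Isotopy of depth one foliations}, Geometric Study of Foliations (Tokyo, 1993), World Scientific, 1994, 153--173.

\bibitem{cc:cone} J.~Cantwell and L.~Conlon, \emph{Foliation cones}, Geom. Topol. Monogr. \textbf{2} (1999), 35--86.

\bibitem{cc:LB} J.~Cantwell and L.~Conlon, \emph{Isotopies of foliated $3$-manifolds without holonomy}, Adv. Math. \textbf{144} (1999), 13--49.

\bibitem{cc:almost} J.~Cantwell and L.~Conlon, \emph{Cones of foliations almost without holonomy}, Adv. Stud. Pure Math. \textbf{72}, 2017.

\bibitem{cc:open} J.~Cantwell and L.~Conlon, \emph{Open saturated sets without holonomy}, arXiv:1108.0714.

\bibitem{ccf} J.~Cantwell, L.~Conlon and S.~R. Fenley, \emph{Endperiodic automorphisms of surfaces and foliations}, arXiv:1006.4525.

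\bibitem{cerf} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_{4}=0)$}, Lecture Notes in Math. \textbf{53}, Springer, 1968.

\bibitem{ep} D.~B.~A. Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

\bibitem{go} D.~Gabai and U.~Oertel, \emph{Essential laminations in $3$-manifolds}, Ann. of Math. \textbf{130} (1989), 41--73.

\bibitem{gramain} A.~Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 53--66.

\bibitem{hatcher} A.~Hatcher, \emph{Homeomorphisms of sufficiently large $P^{2}$-irreducible $3$-manifolds}, Topology \textbf{15} (1976), 343--347.

\bibitem{imanishi} H.~Imanishi, \emph{On the theorem of Denjoy--Sacksteder for codimension one foliations without holonomy}, J. Math. Kyoto Univ. \textbf{14} (1974), 607--634.

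\bibitem{km} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem{lmt} M.~P. Landry, Y.~N. Minsky and S.~J. Taylor, \emph{Endperiodic maps via pseudo-Anosov flows}, arXiv:2304.10620.

\bibitem{lt} M.~P. Landry and C.~C. Tsang, \emph{Endperiodic maps, splitting sequences, and branched surfaces}, arXiv:2304.14481.

\bibitem{lb} F.~Laudenbach and S.~Blank, \emph{Isotopie de formes ferm\'ees en dimension trois}, Invent. Math. \textbf{54} (1979), 103--177.

\bibitem{moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{qr} N.~V. Qu\^e and R.~Roussarie, \emph{Sur l'isotopie des formes ferm\'ees en dimension $3$}, Invent. Math. \textbf{64} (1981), 69--87.

\bibitem{rock} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton Univ. Press, 1970.

\bibitem{rou} R.~Roussarie, \emph{Plongements dans les vari\'et\'es feuillet\'ees et classification de feuilletages sans holonomie}, Publ. Math. IH\'ES \textbf{43} (1974), 101--141.

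\bibitem{sch} S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem{sol} V.~V. Solodov, \emph{Components of topological foliations}, Math. USSR-Sb. \textbf{47} (1984), 329--343.

\bibitem{th} W.~P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem{wald} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
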